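\documentclass[pre]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\sech}{\operatorname{sech}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cA}{\mathcal{A}}
\begin{document}
\title{Stability of the dominant cluster and capture of distant clusters in a population of active rotators}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
The survival of a single cluster in the active rotator model of Sakaguchi and Maeyama is studied rigorously in one dimension. The exact localized solution of the simplified model is shown to be linearly stable for all parameter values. For the full model with weak excitability and saturation, and with the phase diffusing at least as fast as the cells, a dominant cluster is proved to capture every sufficiently small competing population, however far away. The capture time is at most proportional to the distance, with an explicit coefficient. In the simplified model the density converges to the exact solution that carries the whole population. A Lyapunov functional also gives an explicit condition for the merging of clusters of comparable size.
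\end{abstract}
\maketitle

Many populations begin to oscillate collectively once their density passes a threshold. This dynamical quorum sensing has been observed in yeast~\cite{monte}, in catalytic particles~\cite{taylor} and in the social amoeba Dictyostelium discoideum~\cite{gregor}. In the amoebae the oscillation also steers the motion. Several aggregates emit waves of cAMP, and eventually one of them collects the cells. The Keller-Segel model~\cite{ks} describes aggregation without any oscillation. Sakaguchi and Maeyama~\cite{sm} let the cell density $n$ climb the gradient of the oscillation phase $\phi$:
\begin{equation}
\phi_t=\frac{\alpha n}{1+\gamma n}-b\sin\phi+\nu\phi_{xx}+g\phi_x^2,\qquad n_t=Dn_{xx}-(\phi_xn)_x. \label{orig}
\end{equation}
Here $\alpha,\nu,g,D>0$ and $b,\gamma\ge0$. For $b=\gamma=0$ they found an exact cluster of any mass $N_1$,
\begin{equation}
n=\frac{N_1k_1}{2}\sech^2k_1x,\quad \phi_x=-U\tanh k_1x,\quad k_1=\frac{\alpha N_1}{4D(\nu+2gD)},\quad U=2Dk_1, \label{exact}
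\end{equation}
whose frequency is $gU^2$. In their simulations, all with $\nu=D$, one cluster absorbs the others in the oscillatory regime. They explained this in two steps. The shock between two phase waves moves toward the weaker cluster, and after it has passed, the cells drift up the stronger wave. Later studies in two dimensions~\cite{sm2,sk} also rely on simulation for the competition. To our knowledge, neither the stability of Eq.~(\ref{exact}) nor the capture of a distant cluster has been proved.

Rigorous results exist for neighboring models. Solutions of the Keller-Segel model on an interval converge to stationary states~\cite{ioy}. Spikes with logarithmic sensitivity were analyzed in the limit of small signal diffusion~\cite{sww}, and local stability is known for a cluster with discontinuous advection~\cite{ch}. Systems with the opposite sign of the coupling occur in mean-field games, where convergence to a uniform state was shown~\cite{gns}. Spectrally stable wave sources in reaction-diffusion systems are stable under localized perturbations~\cite{bnsz}. A competing cluster is not such a perturbation. It may lie at any distance, it emits its own waves, and its capture changes the frequency of the winner permanently.

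This paper aims to turn the two-step picture of Ref.~\cite{sm} into a theorem that is uniform in the distance. We deduce stability from a rigidity property of solutions defined for all negative times, as Martel and Merle did for solitons~\cite{mm}. Our estimates far from the cluster borrow the ideas of invariant regions~\cite{ccs} and of an interaction potential for crossing waves~\cite{glimm}.

We work on the whole line and take Eq.~(\ref{exact}) as the reference cluster. We measure $x,t,\phi,n$ in units of $1/k_1$, $1/(Dk_1^2)$, $D$, $N_1k_1/2$, and write $\nu,b,\gamma$ for $\nu/D$, $b/(Dk_1)^2$, $\gamma N_1k_1/2$. With a prime for $\partial_x$ and $u=\phi'$, the model becomes
\begin{equation}
\phi_t=\omega(n)-b\sin D\phi+\nu u'+gu^2,\qquad n_t=n''-(un)',\qquad \omega(n)=\frac{\alpha n}{1+\gamma n}, \label{model}
\end{equation}
where now $\alpha=2\nu+4g$. The exact clusters are $n_k=k^2\sech^2kx$, $u_k=-2k\tanh kx$, with mass $2k$. For a solution of total mass $N$, let $k=N/2$ and $M=\int_{-\infty}^xn\,dx-k$. The median $X(t)$ is defined by $M(X,t)=0$, and we put $\xi=x-X(t)$. The distance from an exact cluster is
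\[
d_k(t)=\int|n-n_k(\xi)|\,d\xi+\Big(\int|u-u_k(\xi)|^2w^{-2}d\xi\Big)^{1/2},\qquad w=\cosh^\sigma\xi,\quad\sigma=\min(1/4,g/\nu).
\]
Our first two results are as follows.

(I) \emph{Let $b=\gamma=0$. For all $\nu>0$ and $g>0$, the exact cluster is linearly exponentially stable, apart from changes of its position and mass.} The precise form is Eq.~(\ref{semi}).

(II) \emph{Fix $\nu\ge1$ and $g,D,K,\eta>0$. There are $\delta,\theta,C>0$ with the following property. Let $b,\gamma\le\delta$. Let the initial values $n_0\ge0$, $u_0$ and their first four derivatives be bounded by $K$, and suppose that}
\begin{equation}
\int|n_0-n_1|\,dx\le\delta,\qquad |u_0-u_1|\le\delta\ \ (|x|\le1/\delta),\qquad -2-\delta\le u_0\sgn x\le\delta\ \ (x\in\mathbb R). \label{data}
\end{equation}
\emph{Then the solution exists for all $t\geq 0$, with $d_1(t)\le\eta$ and $|\dot X|\le\eta$, and}
\begin{equation}
\limsup_{t\to\infty}d_{N/2}(t)\le C(b+\gamma). \label{conv}
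\end{equation}
\emph{Moreover, for all $\ell,r>0$ and all $t\ge(1+\eta)(1+1/g)\ell/2$,}
\begin{equation}
\int_{|\xi|>r}n\,d\xi\le\int_{|x-X(0)|>\ell}n_0\,dx+C(e^{-\theta r}+e^{-\theta\ell}). \label{capt}
\end{equation}

The conditions (\ref{data}) do not restrict the location of the competitors. For example, they hold for $n_0=n_1+\sum_in_{\kappa_i}(x-x_i)$ and $\phi_0=\ln n_0$, if $2\sum_i\kappa_i\le\delta$ and all $|x_i|$ are large. In this state every cluster already emits its own wave. In the original units, Eq.~(\ref{capt}) says that cells within a distance $\ell$ are collected by the time
\[
(1+\eta)\Big(\frac{\ell}{gU}+\frac{\ell}{U}\Big).
\]
The two terms are the travel time of the shock and the return time of the cells. The condition on $b$ and $\gamma$ becomes $4b/\delta\le U^2\le\delta\alpha/\{\gamma(g+\nu/2D)\}$. Since $U\propto N_1$, its left half is a quorum condition. For $\gamma=0$ and any $b$, it holds for every sufficiently large cluster.

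The proofs use the variables
\begin{equation}
e=n+M^2-k^2,\qquad V=u+2M,
\end{equation}
which vanish identically only for a translate of $(n_k,u_k)$. We have $M_t=J$, where $J=n'-un=e'-nV$. Differentiating in time and using $\alpha=2\nu+4g$, we obtain the exact equations
\begin{equation}
e_t=e''-ue'-nV',\qquad V_t=\nu V''+2guV'+\beta(e'-nV)+F, \label{eV}
\end{equation}
with $\beta=2+4g$ and $F=(\omega(n)-\alpha n)'-bDu\cos D\phi$.

We first prove (I). Put $y=\tanh x$ and $z=1-y^2$. The linearization of Eq.~(\ref{eV}) for $b=\gamma=0$ is $Y_t=\cA Y$, where $Y=(e,V)$ and
\[
\cA Y=\big(e''+2ye'-zV',\ \nu V''-4gyV'+\beta(e'-zV)\big).
\]
The modes of translation and of mass change have $Y=0$. Let $H$ be the space with squared norm $\int(w^2|e|^2+w^{-2}|V|^2)dx$, and let $H^1$ also include the first derivatives. We show that, for some $\theta>0$,
\begin{equation}
\|\exp(t\cA)\|_{H\to H}\le C\exp(-\theta t),\qquad\|\exp(t\cA)\|_{H\to H^1}\le Ct^{-1/2}\exp(-\theta t). \label{semi}
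\end{equation}
After an integration by parts in $\re(\cA Y,Y)_H$, the coefficients of $w^2|e|^2$ and $w^{-2}|V|^2$ tend at infinity to $2\sigma^2-2\sigma<0$ and $2\nu\sigma^2-4g\sigma<0$. The coupling terms carry the decaying factors $w^2z$ and $w^{-2}$. Thus $\cA$ is strictly dissipative up to a compactly supported potential, which is a relatively compact perturbation. Its spectrum in some half plane $\re\lambda>-\theta$ therefore consists of isolated eigenvalues. As $\cA$ is sectorial, Eq.~(\ref{semi}) follows once eigenvalues with $\re\lambda\ge0$ are excluded~\cite{henry}.

Suppose that $\cA Y=\lambda Y$ with $\re\lambda\ge0$. Then $V$ and its derivatives are $O(\cosh^\sigma x)$. The homogeneous equation for $e$ has the exponents $-1\pm\sqrt{1+\lambda}$ at infinity, and only the lower sign is allowed. Hence $e$ and its derivatives are $O(\cosh^{\sigma-2}x)$. We define
\[
f=e'/z,\quad a=V-f,\quad P=V',\quad L=z^{-1}\partial_xz\partial_x,\quad \mu=4g-2\nu,\quad\langle f,h\rangle=\int zf\bar h\,dx,
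\]
and write $\|\cdot\|$ for the norm of this product. The growth bounds justify the integrations by parts with weight $z$ below. The eigenvalue equations give $\lambda e=-za'$ and
\begin{equation}
\lambda f=-La,\qquad\lambda V=\nu LV-\mu yP-\beta za. \label{eig}
\end{equation}
It is enough to show that $a=P=0$. Indeed, $V$ is then constant and $e'=zV$, so the decay of $e$ at both ends forces $V=e=0$.

Let $\mu>0$. The first equation of (\ref{eig}) gives $\re\langle P,a'\rangle=\|a'\|^2+\re\lambda\,\|f\|^2$. We pair the second equation with $-LV$, and we pair $\lambda a=\lambda V+La$ with $a$. The real parts are
\begin{align}
\re\lambda\,(\|P\|^2+\beta\|f\|^2)+\nu\|LV\|^2+\frac\mu2(\|P\|^2+\|yP\|^2)+\beta\|a'\|^2&=\beta\re\langle(y^2a)',P\rangle,\label{id1}\\
\re\lambda\,(\|a\|^2+\nu\|f\|^2)+(\nu+1)\|a'\|^2+\beta\langle za,a\rangle&=-\mu\re\langle ya,P\rangle.\label{id2}
\end{align}
Adding $\mu$ times Eq.~(\ref{id1}) to $\beta$ times Eq.~(\ref{id2}), and using $\mu+\nu+1\ge\beta/2$, we find
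\begin{equation}
\frac{\mu^2}2(\|P\|^2+\|yP\|^2)+\frac{\beta^2}2\|a'\|^2+\beta^2\langle za,a\rangle\le\mu\beta\re\langle y^2A+zya,P\rangle,\qquad A=a'-ya. \label{id3}
\end{equation}
Since $y^4+z^2\le1$, the right side is at most $\frac12\mu^2\|P\|^2+\frac12\beta^2(\|A\|^2+\|ya\|^2)$. An integration by parts shows that $\|A\|^2+\|ya\|^2=\|a'\|^2+\langle za,a\rangle$. What remains of Eq.~(\ref{id3}) is $\mu^2\|yP\|^2+\beta^2\langle za,a\rangle\le0$, so $a=P=0$.

Now let $\mu\le0$. If $\lambda=0$, then $a$ is constant and $\nu(z^{2g/\nu}P)'=\beta az^{1+2g/\nu}$. Integration over the line gives $a=0$, and then $P=0$. If $\lambda\ne0$, the exponents for $V$ at infinity are $(2g\pm\sqrt{4g^2+\nu\lambda})/\nu$. The upper one is not allowed and the lower one has a negative real part, so $V$ decays exponentially. Multiplying its equation by $\bar V$ without a weight gives
\[
\re\lambda\int|V|^2dx+\nu\int|P|^2dx-2g\|V\|^2+\beta\re\langle a,V\rangle=0.
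\]
Here $\langle a,V\rangle=\|a\|^2+\|a'\|^2/\bar\lambda$. Also $\langle f,1\rangle=0$, so $V$ and $a$ have the same mean in the variable $y$. The first nonzero Legendre eigenvalue is $2$, whence $\|V\|^2\le\frac12\int|P|^2dx+\|a\|^2$. We obtain $(\nu-g)\int|P|^2dx+(\beta-2g)\|a\|^2\le0$. As $g\le\nu/2$, again $a=P=0$. This proves (I).

We turn to the nonlinear problem, and use the following standard parabolic facts~\cite{henry,lsu}. Bounded solutions are unique and continue as long as $u$ is bounded. If $u$ and $N$ are bounded, Duhamel's formula bounds $n$ and the first three derivatives of $n$ and $u$, uniformly in time. After a unit time these bounds do not depend on $K$. Furthermore, $n$ and its derivatives at a point are then bounded by a constant times the integral of $n$ over a unit cylinder preceding that point.

Result (I) implies a rigidity property. Given $C_0$, there is $\varepsilon_0>0$ such that a solution with $b,\gamma\le1$, defined for all $t\le0$, obeys
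\begin{equation}
|\dot X|+|n-n_1(\xi)|+|u-u_1(\xi)|\le\varepsilon_0,\quad\int n\cosh\xi\,d\xi\le C_0\quad\Longrightarrow\quad d_k\le C(b+\gamma), \label{rigid}
\end{equation}
where the hypotheses are assumed for all $\xi$ and all $t\le0$. To see this, note that $n$, $e$ and their derivatives are $O(1/\cosh\xi)$. Thus $Y$ is bounded in $H^1$, and $w^2|n-n_1|\le C\sqrt{\varepsilon_0}$. In the frame $\xi$, Eq.~(\ref{eV}) reads $Y_t=\cA Y+\mathcal B(t)Y+(0,F)$, with $\|\mathcal B\|_{H^1\to H}\le C\sqrt{\varepsilon_0}$ and $|F|\le C(b+\gamma)$. Duhamel's formula from $t=-\infty$ and Eq.~(\ref{semi}) give
\[
\sup_t\|Y\|_{H^1}\le C\sqrt{\varepsilon_0}\sup_t\|Y\|_{H^1}+C(b+\gamma).
\]
Hence $\|Y\|_{H^1}\le C(b+\gamma)$ for small $\varepsilon_0$. The function $\Delta=M-k\tanh k\xi$ satisfies $\Delta(0)=0$ and $\Delta'+(M+k\tanh k\xi)\Delta=e$. The coefficient has the sign of $\xi$, so $\sup|\Delta|\le\int|e|$ and $\int|\Delta'|\le2\int|e|$. Since $n-n_k=\Delta'$ and $u-u_k=V-2\Delta$, Eq.~(\ref{rigid}) follows.

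Next we study the waves outside the dominant cluster. Fix a small $\varepsilon>0$, and consider data (\ref{data}) on a time interval $[0,T]$ where
\begin{equation}
|u|\le3,\qquad d_1(t)\le\rho. \label{boot}
\end{equation}
We write $o(1)$ for quantities that become arbitrarily small, uniformly in $T$ and in the data, when a radius $R$ is taken large, then $\rho$ small, and then $\delta$ small. By interpolation, $n-n_1=o(1)$ in $C^2$, and $u-u_1=o(1)$ for $|\xi|\le R$. Therefore $\dot X=(u-n'/n)|_{\xi=0}=o(1)$. We claim that, with $c=g(2-6\varepsilon)$,
\begin{equation}
-2-\varepsilon\le u\sgn\xi\le\varepsilon\quad(|\xi|\ge R),\qquad u\sgn\xi\le-2+3\varepsilon\quad(R\le|\xi|\le ct). \label{outer}
\end{equation}
By reflection it suffices to treat $\xi\ge R$.

The difficulty is that the competitors force the phase for an arbitrarily long time. However, cells move with velocity $u$, while disturbances of $u$ move with velocity $-2gu$. The two cross each other, and their total interaction is controlled by the mass $S=\int_x^\infty n\,dx$. With $\cL=\partial_t-\nu\partial_x^2-2gu\partial_x$ we have
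\begin{equation}
\cL u=\omega(n)'-bDu\cos D\phi,\qquad\cL S=(\nu-1)n'+\beta un/2. \label{LS}
\end{equation}
For $\xi\ge R$, the quantities $S,n,n',n''$ are $o(1)$. Taylor's formula and $n\ge0$ then give Glaeser's inequality~\cite{glaeser} in the form $n'^2\le o(1)n$.

We construct three functions with $p_i=u+o(1)$ and $\cL p_i=o(1)$ for $\xi\ge R$, such that
\begin{equation}
\cL p_1\le o(1)|p_1'|\ \ (u\ge\varepsilon/4),\qquad\cL p_2\ge-o(1)|p_2'|\ \ (u\le-1),\qquad\cL p_3\le o(1)|p_3'|\ \ (u\le-1). \label{p}
\end{equation}
The last inequality may use the bound $u\le\varepsilon$, which will be derived from $p_1$ alone.

The term containing $b$ is removed with the help of the wave trains of the medium without cells. Let $G(\phi,q)$ be the solution, periodic in $\phi$, of
\[
\nu G_\phi+gG-b\,(\sin D\phi)/G=gq,\qquad\varepsilon/16\le|q|\le4.
\]
The operator $\nu\partial_\phi+g$ is invertible on periodic functions. By the implicit function theorem, $G$ exists for small $b$ and equals $q+O(b)$, together with its derivatives. We extend $G$ to small $q$ by cutting off $G-q$ smoothly in $|q|\le\varepsilon/8$, and define $q(x,t)$ by $u=G(\phi,q)$. Where $|u|\ge\varepsilon/4$, Eq.~(\ref{model}) becomes $\phi_t=gqu+\nu G_qq'+\omega$. Differentiating in $x$ and comparing with $u_t=G_\phi\phi_t+G_qq_t$ gives
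\begin{equation}
\cL q=h_0q'+h_1q'^2+(\alpha/G_q)n'+o(1)n. \label{q}
\end{equation}
The coefficients $h_0=(g+\nu G_{q\phi})G/G_q+gq-\nu G_\phi-2gG$ and $h_1=\nu G_{qq}/G_q$ are $O(b)$. The last term of Eq.~(\ref{q}) contains $-G_\phi\omega/G_q$ and the saturation correction $O(\gamma nn')$. It remains to cancel the term in $n'$.

For $\nu=1$ we have $\alpha=\beta$ and $\cL n=-\beta un'/2-u'n$. Let $B(\phi,q)=2/q+O(b)$ be the periodic solution of
\[
2GB_\phi+(\beta G/2+h_0)B=\alpha/G_q,
\]
also cut off in $|q|\le\varepsilon/8$. Put $p=q+Bn$. We use $\cL(Bn)=B\cL n+n\cL B-2B'n'$, with $u'=O(b+|q'|)$ and $\cL B=O(b+|q'|+|n'|+n)$. Where $|u|\ge\varepsilon/4$ this gives
\[
\cL p=h_0(q'+Bn')+h_1q'^2-2B_qq'n'+O(n|q'|)+o(1)n.
\]
Since $q'+Bn'=p'+O(n)$ and $n'^2\le o(1)n$, it follows that $|\cL p|\le o(1)(|p'|+n)$. By Eq.~(\ref{LS}), the functions $p_1=p_2=p-S$ and $p_3=p+S$ satisfy Eq.~(\ref{p}).

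For $\nu>1$ we use the averages $I_sf(x)=s^{-1}\int_0^\infty\exp(-r/s)f(x+r)\,dr$. Put $m_s=I_sn$ and $Q_s=I_sS=S-sm_s$. Then $Q_s'=-m_s$, $m_s'=(m_s-n)/s$, and
\[
\cL Q_s=(\nu-1)(m_s-n)/s+I_s(un)+2gum_s.
\]
Choose $s_1=(\nu-1)/(4+6g)$ and $s_2=2(\nu-1)/g$, and write $m=m_{s_1}\le(s_2/s_1)m_{s_2}$. From $|u|\le3$ we get
\[
\cL Q_{s_1}\ge m-(4+6g)n,\qquad\cL m=(4+6g)n'+O(n+m).
\]
If $u\le-1$ at a point and $u\le\varepsilon\le g/2$ to its right, we also get $\cL Q_{s_2}\le-gm_{s_2}-gn/2$ at that point. Let $\kappa=\alpha/(\nu-1)$, $B=(\alpha-\alpha/G_q)/(4+6g)=O(b)$ and $p=q-\kappa S+Bm$. The terms in $n'$ cancel, and where $|u|\ge\varepsilon/4$,
\[
\cL p=-\kappa\beta un/2+o(1)(|p'|+n+m).
\]
With $\zeta=\kappa\beta\varepsilon/\{16(4+6g)\}$, the functions
\[
p_1=p-\zeta Q_{s_1},\qquad p_2=p+\zeta Q_{s_1},\qquad p_3=p+(4\kappa\beta/g)Q_{s_2}
\]
satisfy Eq.~(\ref{p}). In both cases the properties $p_i=u+o(1)$ and $\cL p_i=o(1)$ hold for all values of $u$, by Eq.~(\ref{LS}) and the bounds on the derivatives.

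We now apply the maximum principle on $\xi\ge R$ in the following form. Let $W$ be bounded with bounded derivatives, and let $W\le0$ at $t=0$ and at $\xi=R$. If $\cL W\le C|W'|$ wherever $0<W<\varepsilon/4$, then $W\le0$. This is the usual principle, applied on successive short time intervals. Recall that $u=-2+o(1)$ at $\xi=R$. The choices $W=p_1-\varepsilon/2$ and $W=-2-\varepsilon/2-p_2$, together with Eq.~(\ref{data}), prove the first part of Eq.~(\ref{outer}).

For the second part, let $\Theta$ be the Burgers shock profile defined by
\[
\nu\Theta'=g(\Theta+2-2\varepsilon)(2\varepsilon-\Theta),\qquad\Theta(0)=-1,
\]
and take $W=p_3-\Theta(\xi-ct-1/(2\delta))$. Initially $W\le0$, because $p_3=-2+o(1)$ for $x\le1/\delta$, while $p_3\le o(1)$ and $\Theta\ge\varepsilon$ for $x\ge1/\delta$. Also $W\le0$ at $\xi=R$. Where $0<W<\varepsilon/4$,
\[
\cL\Theta=\{2g\varepsilon-\dot X-2g(u-\Theta)\}\Theta'\ge g\varepsilon\Theta'.
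\]
If $u\le-1$ there, Eq.~(\ref{p}) gives $\cL W\le o(1)(|W'|+\Theta')-g\varepsilon\Theta'\le|W'|$. If $-1<u\le\varepsilon$, then $-1-\varepsilon/2\le\Theta\le3\varepsilon/2$. In this range $\Theta'$ has a positive lower bound depending only on $\varepsilon,\nu,g$, and $\cL p_3=o(1)$ gives $\cL W\le0$. Thus $W\le0$, which completes the proof of Eq.~(\ref{outer}).

The capture of the cells follows from Eq.~(\ref{outer}). In the frame $\xi$ their drift is $v=u-\dot X$, and $v\sgn\xi\le2\varepsilon$ everywhere. Let $\tilde n\le n$ solve the density equation on $|\xi|<\Lambda(t)=(1+\varepsilon)\ell+3\varepsilon t$. We impose zero boundary values, and start from $n_0$ restricted to $|\xi|\le\ell$. The function $\psi=\exp(-\varepsilon\Lambda)\cosh\varepsilon\xi$ satisfies $\psi_t+\psi''+v\psi'\le0$. It is at least $1/2$ on the boundary, and initially at most $\exp(-\varepsilon^2\ell)$ for $|\xi|\le\ell$. Testing the equation with $\psi$ bounds the mass lost through the boundary, and gives
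\begin{equation}
N-\int\tilde n\,d\xi\le\int_{|\xi|>\ell}n_0\,d\xi+2N\exp(-\varepsilon^2\ell). \label{loss}
\end{equation}
For $t\ge t_1=(1+\varepsilon)\ell/(c-3\varepsilon)$ we have $\Lambda\le ct$. Then $v\sgn\xi\le-2+4\varepsilon$ for $R\le|\xi|\le\Lambda$, and $v\sgn\xi\le-3/2$ for $2\le|\xi|\le\Lambda$. The moments $Z_\lambda=\int\tilde n\cosh\lambda\xi\,d\xi$ therefore obey
\begin{equation}
\dot Z_\varepsilon\le-\varepsilon(2-5\varepsilon)Z_\varepsilon+C(\varepsilon,R),\qquad\dot Z_1\le-Z_1/2+C_0/2, \label{mom}
\end{equation}
where $C_0$ is an absolute constant. Since $Z_\varepsilon(t_1)\le N\exp(\varepsilon ct_1)$ and $c\le g(2-5\varepsilon)$, the moment $Z_\varepsilon$ is bounded independently of $\ell$ for $t\ge(1+g)t_1$. For small $\varepsilon$ we have $(1+g)t_1\le(1+\eta)(1+1/g)\ell/2$. Together with Eq.~(\ref{loss}), this proves Eq.~(\ref{capt}) as long as Eq.~(\ref{boot}) holds.

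It remains to show that Eq.~(\ref{boot}) never fails. We use the above $C_0$ in Eq.~(\ref{rigid}), and fix $\varepsilon\le\min(\eta,\varepsilon_0/6)$ small enough for the preceding steps. Then we fix $R$ and $\rho\le\eta$. Suppose that there are solutions with $\delta_j\to0$ for which Eq.~(\ref{boot}) holds on a maximal finite interval $[0,T_j]$. Equation~(\ref{outer}) keeps $|u|$ below $3$, so $d_1(T_j)=\rho$. We move the point $(X_j(T_j),T_j)$ to the origin. A subsequence converges locally, with derivatives, to a solution with $b=\gamma=0$.

If $T_j$ stays bounded, the limit starts from a translate of $(n_1,u_1)$, and equals it by uniqueness. If $T_j\to\infty$, the limit is defined for all $t\le0$. By Eq.~(\ref{outer}) it satisfies the first hypothesis of Eq.~(\ref{rigid}). We apply Eqs.~(\ref{loss}) and (\ref{mom}) with $\ell$ fixed, let $j\to\infty$, and then let $\ell\to\infty$. This shows that no mass is lost in the limit and that $\int n\cosh\xi\,d\xi\le C_0$. By Eq.~(\ref{rigid}), the limit is again $(n_1,u_1)$. In both cases, local convergence and convergence of the total mass give $d_1(T_j)\to0$, which is a contradiction.

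Hence Eq.~(\ref{boot}) holds for all time when $\delta$ is small. Finally, take one such solution and any times $t_j\to\infty$, reducing $\phi$ modulo its period. The same limiting argument gives a solution of mass $N$ that satisfies the hypotheses of Eq.~(\ref{rigid}). This yields Eq.~(\ref{conv}) and completes the proof of (II).

In (II) the competitors are small and their distance is arbitrary. The variables $(e,V)$ also give a result for arbitrary masses at a bounded distance. Let $b=\gamma=0$, choose the units so that $N=2$, and define
\[
E=\int\Big\{\frac{V^2}2+\beta\Big(n\ln\frac n{1-M^2}-n+1-M^2\Big)\Big\}dx,\qquad h(s)=s-2-2\ln\frac s2.
\]

(III) \emph{Let $2g<\nu$. Suppose that $n_0>0$ has a finite exponential moment, that $n_0,u_0$ and their first four derivatives are bounded, and that $E(0)<\beta h(\nu/g)$. Then the solution is global, $E$ is nonincreasing, and $d_1(t)\to0$.}

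A bounded drift preserves the exponential moment and the property $V\in L^2$ on finite time intervals, which justifies the following computation. The integrals of $n$ and $n\ln(1-M^2)$ are constant, and the derivative of $\int(n\ln n+1-M^2)dx$ is $-\int(J^2/n+JV)dx$. Combining this with Eq.~(\ref{eV}) and $u'=V'-2n$ gives
\[
\dot E=-\beta\int\frac{J^2}n\,dx-\nu\int V'^2dx+2g\int nV^2dx.
\]
Let $\Sigma=\int(1-M^2)dx=\frac12\iint|x_1-x_2|\,n(x_1)n(x_2)\,dx_1dx_2$. The inequality $|V(x_1)-V(x_2)|^2\le|x_1-x_2|\int V'^2dx$ implies $2\int nV^2\le\Sigma\int V'^2+(\int nV)^2$. Moreover $(\int nV)^2=(\int J)^2\le2\int J^2/n$. Therefore
\begin{equation}
\dot E\le-(2+2g)\int\frac{J^2}n\,dx-(\nu-g\Sigma)\int V'^2dx. \label{lyap}
\end{equation}
Jensen's inequality gives $E\ge\beta h(\Sigma)$, and $h$ increases for $\Sigma\ge2$. By continuity, $E$ is nonincreasing and $\Sigma$ stays below a constant smaller than $\nu/g$.

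Thus $u=V-2M$ is bounded in $L^2+L^\infty$. Duhamel's formula over a short time $\tau$ gives $\|n\|_\infty\le C\tau^{-1/2}+C\tau^{1/4}\sup\|n\|_\infty$ and $\|u\|_\infty\le C\tau^{-1/4}+C\tau^{1/4}\sup(\|u\|_\infty+\|n\|_\infty)$. Taking $\tau$ small bounds $n$ and $u$ for all time. The mass at $|\xi|>r$ is at most $\Sigma/r$, so none is lost in limits of time translates. By Eq.~(\ref{lyap}), every such limit has $J=V'=0$, and $V\in L^2$ forces $V=0$. Then $e'=J+nV=0$, so $e=0$. This proves (III).

As an example, take $n_0=\chi n_1(x)+(1-\chi)n_1(x-\ell)$ with $0<\chi<1$, and $u_0=-2M$. Convexity of $n\ln n$ and the bound $\Sigma\le2+4\chi(1-\chi)\ell$ give $E(0)\le\beta\ell$. The two humps therefore merge for every mass ratio if $\ell<h(\nu/g)$.

To summarize, the exact cluster of the active rotator model has no unstable or oscillatory neutral mode for any parameter values. For $\nu\ge D$, a cluster that meets the quorum condition and is far from saturation collects all sufficiently small competitors, in a time at most proportional to their distance. The order of this bound cannot be improved, because the drift is bounded. Some questions remain open. The constant $\delta$ is not explicit, and (II) assumes that the dominant cluster has already formed. Distant clusters of comparable mass, such as the pair with mass ratio $5:4$ simulated in Ref.~\cite{sm}, are covered by neither (II) nor (III). The condition $\nu\ge D$ enters only in the construction of the functions $p_i$, and we do not know whether it can be removed.

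\end{document}
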